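\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Hodge Structures of the Moduli Spaces of Vector Bundles over a Riemann Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}[prop]{LEMMA}
\newtheorem{cor}[prop]{COROLLARY}
\newtheorem{thm}[prop]{THEOREM}
\newcommand{\CC}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\BB}{{\bf B}}
\newcommand{\FF}{{\bf F}}
\newcommand{\mond}{{\cal M}_{\Lambda}(n,d)}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\spc}{{\rm sp}}
\newcommand{\pf}{\noindent{\bf PROOF:} }
\begin{document}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

Fix coprime integers $n\geq 2$ and $d$, a compact Riemann surface $\Sigma$ of genus $g\geq 2$, and a line bundle $\Lambda$ of degree $d$ on $\Sigma$. The stable bundles of rank $n$ and determinant $\Lambda$ form a projective manifold $M_g=\mond$ of dimension $N=(n^2-1)(g-1)$. Its Betti numbers were found inductively in \cite{HN,DR,AB}, and the induction was solved in \cite{Z2,LR}. Earl and Kirwan \cite{EK} refined it to Hodge numbers and del Ba\~no \cite{dB} to motives. The resulting formulas are alternating sums of rational functions, although the Hodge--Poincar\'e polynomial $HP(x,y)$ collapses to a product when $y=-1$ \cite{EK}.

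In rank two much more is known. By work of Baranovsky, King and Newstead, Siebert and Tian, and Zagier \cite{Ba,KN,ST,Z1},
\[H^*({\cal M}_\Lambda(2,1))\cong\bigoplus_{k=0}^g \Lambda^k_0H^1(\Sigma)\otimes \CC[\alpha,\beta,\gamma]/I_{g-k},\]
so that one sequence of rings describes the cohomology in every genus. The Hodge classes were counted by Balaji, King and Newstead \cite{BKN}, and it is remarked in \cite{EK} that such a count would be harder for $n>2$. In higher rank the intersection pairings \cite{JK} and a complete set of relations \cite{EK2} are known, but we are not aware of a decomposition of this kind.

Here we give one for all $n$ and $d$. We show in Theorem \ref{dec} that
\begin{equation}\label{i1}
H^*(M_g)\cong\bigoplus_{g\geq\kappa_1\geq\cdots\geq\kappa_{n-1}\geq0}V_{\lambda(\kappa,g)}\otimes Q_\kappa .
\end{equation}
The $V_\lambda$ are irreducible representations of $\Sp(2g)$, and the $Q_\kappa$ are graded modules over a fixed polynomial ring. The $Q_\kappa$ do not depend on $g$, and we compute their Hilbert series. This gives the Hodge structure of $M_g$ and the number of Hodge classes in each degree for every curve.

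We then determine the dimensions of the $Q_\kappa$. This amounts to evaluating at $xy=1$, where the separate terms of the known formulas have poles of order $2n-2$. For every $d$ the answer is governed by one integral identity (Theorem \ref{lim}). When $d\equiv\pm1$ mod $n$ we solve it, and find in particular (Corollary \ref{closed})
\begin{equation}\label{i2}
\sum_{p,q}h^{p,q}(M_g)\,x^{p-q}=\frac1{n^2}\,[t^{n-1}]\prod_{j=1}^{n-1}\Big(x+2+x^{-1}+4t\sin^2\frac{\pi j}{n}\Big)^{g},
\end{equation}
where $[t^k]$ extracts a coefficient. There is a similar formula for the number of independent algebraic classes when $\Sigma$ is very general.

The proof of (\ref{i1}) combines Howe duality \cite{H} with the device of removing a handle, which Thaddeus \cite{T} used in rank two. The traces which we evaluate at $xy=1$ are, up to sign, the knot invariants of Frohman and Nicas \cite{FN}. Boden and Nicas \cite{BoN} derived a recursive procedure for them from Zagier's formula, and theirs is the closest earlier work to (\ref{i2}). Our use of a quantum torus follows Mozgovoy and Reineke \cite{MR}.

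These results fall short of the rank two theory in three respects. We do not give explicit relations for $Q_\kappa$. The integral identity is solved in closed form only for $d\equiv\pm1$. We also prove nothing about the decompositions of motives and derived categories conjectured in \cite{GL}.

The paper is arranged as follows. Section 1 recalls the generators of the cohomology and the action of $\Sp(2g)$. Section 2 proves (\ref{i1}). Section 3 converts the Harder--Narasimhan recursion into a finite one, and Section 4 takes its limit. Section 5 contains calculations in low rank.

\section{The Symplectic Action}

Cohomology has complex coefficients, and $r=n-1$. By \cite{NS},
\[M_g=\Phi_g^{-1}(\zeta)/PU(n),\]
where $\Phi_g:SU(n)^{2g}\to SU(n)$ is the product of the commutators $[A_s,B_s]$ and $\zeta=e^{2\pi id/n}$. The value $\zeta$ is regular and the action is free.

Let $V$ be a universal bundle on $M_g\times\Sigma$. Let $e_1,\ldots,e_{2g}$ be the standard basis of $H_g=H_1(\Sigma)$, with dual basis $\alpha_s$, and let $\omega$ be the class of a point. For $2\leq j\leq n$ write
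\[c_j\big(V\otimes(\det V)^{-1/n}\big)=a_j\otimes1+\sum_{s=1}^{2g}b_j^s\otimes\alpha_s+f_j\otimes\omega .\]
These are characteristic classes of the tautological family of flat $PU(n)$-bundles, so they do not depend on the complex structure of $\Sigma$. The $a_j,b_j^s,f_j$ generate $H^*(M_g)$ \cite[\S9]{AB}. Thus there is a surjection
\begin{equation}\label{surj}
{\cal A}_g=R\otimes\Lambda^*(H_g\otimes U)\longrightarrow H^*(M_g),\qquad R=\CC[a_2,\ldots,a_n,f_2,\ldots,f_n].
\end{equation}
Here $U$ has basis $u_2,\ldots,u_n$, and we identify $e_s\otimes u_j$ with $b_j^s$. The group $\Sp(2g)=\Sp(H_g)$ acts on ${\cal A}_g$ and fixes the elements
\[\gamma_{ij}=\sum_{s=1}^g(b_i^sb_j^{s+g}+b_j^sb_i^{s+g}).\]
So ${\cal A}_g$ is a module over the polynomial ring $P=R[\gamma_{ij}:i\leq j]$, which is independent of $g$.

Fix $\sigma\in\Sp(2g)$ with eigenvalues $w_s^{\pm1}$. Put $[m]=q^{-m/2}-q^{m/2}$ and $[m]!=[1]\cdots[m]$, and set
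\[\Delta_l=\prod_{s=1}^g(q^{l-1/2}+q^{1/2-l}+w_s+w_s^{-1}),\qquad B_m=\frac{\Delta_1\cdots\Delta_m}{[m]\,[m-1]!^2}.\]
For $m\geq1$ and $a\in\Z$ define Laurent series $F_{m,a}$ in $q^{1/2}$ inductively by
\begin{equation}\label{hn}
B_m=\sum q^{\sum_{i<j}(n_jd_i-n_id_j)}F_{n_1,d_1}\cdots F_{n_k,d_k}.
\end{equation}
The sum is over all decompositions $(m,a)=\sum(n_i,d_i)$ with $n_i\geq1$ and $d_1/n_1>\cdots>d_k/n_k$. Note that $F_{m,a}$ depends on $a$ only modulo $m$.

\begin{lem}\label{char}
The action of $\Sp(2g)$ descends to $H^*(M_g)$. The graded trace $\chi_{n,d}(\sigma,q)=\sum_kq^{(k-N)/2}\,{\rm tr}(\sigma|H^k(M_g))$ satisfies
\[F_{n,d}=\frac{\Delta_1}{[1]}\,\chi_{n,d}(\sigma,q).\]
\end{lem}

\pf The statement is topological, so we may take $\Sigma$ very general. The Hodge group of $H^1(\Sigma)$ is then $\Sp(2g)$. The $a_j$ and $f_j$ are Hodge classes, and each map $e_s\mapsto b_j^s$ is a morphism of Hodge structures up to Tate twist. Hence the kernel of (\ref{surj}) is a Hodge substructure, and so is invariant.

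The proofs of Theorem 1 and Lemma 3 of \cite{EK} consist of exact sequences and isomorphisms of Hodge structures. They therefore hold in the Grothendieck ring of Hodge structures, completed by weight (see also \cite[Thm.\ 4.11]{dB}). Send a structure of weight $k$ to $q^{k/2}$ times the trace of $\sigma$. The class for all bundles of rank $m$ becomes
\[\frac{\prod_{l=1}^m\det(1+q^{l-1/2}\sigma)}{(1-q^m)\prod_{l<m}(1-q^l)^2}=q^{(g-1)m^2/2}B_m.\]
Dividing the rank $m$ terms by $q^{(g-1)m^2/2}$ removes the summands $n_in_j(g-1)$ from the codimensions of the strata, and the recursion becomes (\ref{hn}). The factor $\Delta_1/[1]$ comes from the Jacobian and from $B\CC^*$. \hfill$\Box$

\medskip
Taking $q=xy$ and $w_s=(x/y)^{1/2}$ gives $HP(M_g)(x,y)=(xy)^{N/2}\chi_{n,d}$.

We need two further results. The first is Zagier's solution of (\ref{hn}) \cite{Z2}, which is valid for any values of the $B_m$. For coprime $n$ and $d$ it reads
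\begin{equation}\label{zag}
F_{n,d}=\sum_{n_1+\cdots+n_k=n}C(n_1,\ldots,n_k)\,B_{n_1}\cdots B_{n_k},
\end{equation}
where, with $\langle\ \rangle$ denoting the fractional part,
\[C(n_1,\ldots,n_k)=(-1)^{k-1}\prod_{i=1}^{k-1}\frac{q^{(n_i+n_{i+1})(\langle-(n_1+\cdots+n_i)d/n\rangle-1/2)}}{[n_i+n_{i+1}]}.\]

The second is skew Howe duality \cite[\S3.8]{H}. Let $\kappa=(\kappa_1\geq\cdots\geq\kappa_r\geq0)$ be a partition. Let $W_\kappa$ be the irreducible $\mathfrak{sp}(2r)$-module of highest weight $\kappa$, with character $\spc_\kappa(z_1,\ldots,z_r)$. If $\kappa_1\leq g$, let $\lambda(\kappa,g)$ be the partition whose columns have lengths $g-\kappa_r,\ldots,g-\kappa_1$, and let $V_{\lambda(\kappa,g)}$ be the corresponding irreducible $\Sp(2g)$-module. Then
\begin{equation}\label{howe}
\Lambda^*(H_g\otimes U)\cong\bigoplus_{\kappa_1\leq g}V_{\lambda(\kappa,g)}\otimes W_\kappa .
\end{equation}
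Multiplication by the $\gamma_{ij}$ is the action of the subalgebra $S^2U\subset\mathfrak{sp}(2r)$, and the $\gamma_{ij}$ generate the ring of $\Sp(2g)$-invariants. On characters (\ref{howe}) says that
\begin{equation}\label{cauchy}
\prod_{s=1}^g\prod_{j=1}^r(w_s+w_s^{-1}+z_j+z_j^{-1})=\sum_{\kappa_1\leq g}{\rm tr}(\sigma|V_{\lambda(\kappa,g)})\,\spc_\kappa(z).
\end{equation}

\section{Hodge Structures}

Let $g\geq3$. Regard ${\cal A}_{g-1}$ as the subalgebra of ${\cal A}_g$ generated by $R$ and the $b_j^s$ with $s\neq g,2g$. Put
\[\beta=b_2^g\cdots b_n^g,\qquad\beta'=b_2^{2g}\cdots b_n^{2g}.\]

\begin{lem}\label{handle}
There is a constant $c\neq0$ such that for all $x\in{\cal A}_{g-1}$
\[\int_{M_g}\beta\beta'x=c\int_{M_{g-1}}x.\]
\end{lem}

\pf Let $PU(n)$ act on $SU(n)$ by conjugation, and view $SU(n)$ as the space of holonomies on a circle. Integrating the Chern classes of the tautological bundle over the circle gives equivariant classes $t_2,\ldots,t_n$. These restrict to the usual generators of $H^*(SU(n))$. By Leray--Hirsch, $H^*_{PU(n)}(SU(n))$ is the exterior algebra on them over $H^*(BPU(n))$.

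Each $t_j$ has odd degree, so it restricts to zero at the identity element and annihilates the equivariant class of that point. This class has degree $n^2-1$, so it is a constant multiple of $t_2\cdots t_n$. The constant is nonzero, as we see on forgetting the action.

Now consider the equivariant map $(A_g,B_g):\Phi_g^{-1}(\zeta)\to SU(n)^2$. The preimage of $(1,1)$ is $\Phi_{g-1}^{-1}(\zeta)$. The map is a submersion there, because $\zeta$ is a regular value of $\Phi_{g-1}$. The two copies of $t_j$ pull back to $b_j^g$ and $b_j^{2g}$. So $\beta\beta'$ is a nonzero multiple of the Poincar\'e dual of $M_{g-1}\subset M_g$. This submanifold consists of the flat bundles pulled back by the map which collapses the last handle. Hence the generators of ${\cal A}_{g-1}$ restrict to the classes of the same name on it. \hfill$\Box$

\medskip
Given $n=n_1+\cdots+n_k$, list the $n$ monomials $q^{l-1/2}$ with $1\leq i\leq k$ and $1\leq l\leq n_i$. Let $z(n_1,\ldots,n_k)$ be this list with one copy of $q^{1/2}$ removed.

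\begin{thm}\label{dec}
For each partition $\kappa$ with at most $n-1$ parts there is a finite dimensional graded $P$-module $Q_\kappa$, a quotient of $R\otimes W_\kappa$ depending only on $n$, $d$ and $\kappa$, such that for every $g\geq2$
\[H^{N+*}(M_g)\cong\bigoplus_{\kappa_1\leq g}V_{\lambda(\kappa,g)}\otimes Q^*_\kappa\]
as a graded module for $\Sp(2g)$ and $P$. The series $D_\kappa(q)=\sum_iq^{i/2}\dim Q^i_\kappa$ equals
\begin{equation}\label{hilb}
[1]\sum_{n_1+\cdots+n_k=n}\frac{C(n_1,\ldots,n_k)\;\spc_\kappa\big(z(n_1,\ldots,n_k)\big)}{\prod_i[n_i]\,[n_i-1]!^2}.
\end{equation}
\end{thm}

\pf Order the weights of $\Sp(2g)$ so that $e_g$ has the highest weight, followed by $e_{g-1}$, and so on. Let $Q_{\kappa,g}$ be the space of highest weight vectors of weight $\lambda(\kappa,g)$ in $H^{N+*}(M_g)$. By (\ref{surj}) and (\ref{howe}) it is a quotient $P$-module of $R\otimes W_\kappa$, and the decomposition holds with $Q_{\kappa,g}$ in place of $Q_\kappa$. We must show that $Q_{\kappa,g}\cong Q_{\kappa,g-1}$ when $g\geq3$ and $\kappa_1\leq g-1$.

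The partition $\lambda(\kappa,g)$ is obtained from $\lambda=\lambda(\kappa,g-1)$ by adding a first row of length $r$. A monomial in ${\cal A}_g$ has first weight $r$ exactly when it contains every $b_j^g$ and no $b_j^{2g}$. So the vectors of weight $(r,\lambda)$ are the products $\beta x$ with $x\in{\cal A}_{g-1}$ of weight $\lambda$. The positive root vectors outside $\mathfrak{sp}(2g-2)$ raise the first weight, and therefore kill $\beta x$. Thus $\beta x$ is a highest weight vector if and only if $x$ is.

The map $x\mapsto\beta x$ is $P$-linear, since $\beta b_j^g=0$. Its degree is $n^2-1$, which is the difference between the dimensions of $M_g$ and $M_{g-1}$.

By Poincar\'e duality, $\beta x$ vanishes in $H^*(M_g)$ if and only if $\int_{M_g}\beta xy=0$ for all $y\in{\cal A}_g$. The integral is $\Sp(2g)$-invariant, so it is enough to take $y$ of first weight $-r$, that is $y=\beta'y'$ with $y'\in{\cal A}_{g-1}$. By Lemma \ref{handle} the condition is then that $x$ vanishes in $H^*(M_{g-1})$. So multiplication by $\beta$ gives the required isomorphism.

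Finally, Lemma \ref{char} and (\ref{zag}) express $\chi_{n,d}$ as a sum in which each term contains exactly $r$ factors $\Delta_l$. Their product is the left side of (\ref{cauchy}) at $z=z(n_1,\ldots,n_k)$. Comparing the coefficients of the irreducible characters gives (\ref{hilb}). \hfill$\Box$

\begin{cor}\label{hodge}
(a) Let $G\subset\Sp(2g)$ be the Hodge group of the Jacobian of $\Sigma$. The dimension of the space of Hodge classes in $H^{2p}(M_g;{\bf Q})$ is the coefficient of $q^p$ in
\[q^{N/2}\sum_{\kappa_1\leq g}\dim\big(V_{\lambda(\kappa,g)}\big)^G\,D_\kappa(q).\]
For very general $\Sigma$ this is $q^{N/2}D_{(g,\ldots,g)}(q)$.

(b) The invariant subring of $H^*(M_g)$ is $P/I_g$ for an ideal $I_g$, and for $g\geq3$
\[I_{g-1}=\{x\in P:\ x\det(\gamma_{ij})\in I_g\}.\]
\end{cor}

\pf (a) As in the proof of Lemma \ref{char}, the Hodge group acts on $H^*(M_g)$ through $G$. The Hodge classes are its invariants.

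(b) The first assertion holds because the $\gamma_{ij}$ generate the invariants in (\ref{howe}). The invariant part of $\beta\beta'$ is a polynomial of degree $r$ in the $\gamma_{ij}$ on which $GL(U)$ acts by $\det^2$. It therefore equals $c'\det(\gamma_{ij})$ for some constant $c'$. Lemma \ref{handle} now gives
\[c'\int_{M_g}x\det(\gamma_{ij})=c\int_{M_{g-1}}x\qquad(x\in P).\]
The right side is not identically zero, so $c'\neq0$. The Poincar\'e pairing is nondegenerate on the invariant subrings, and the result follows. \hfill$\Box$

\medskip
For very general $\Sigma$ the Hodge classes are algebraic \cite{BiN}, so (a) then gives the algebraic cohomology. When $n=2$ the last displayed equation is that of Thaddeus \cite{T}.

\section{A Finite Recursion}

Formula (\ref{hilb}) is ill suited to setting $q=1$. In this section we replace (\ref{hn}) by an identity whose terms are all regular there. Here \emph{regular} means rational in $q^{1/2}$ with no pole at $q^{1/2}=1$. We may assume that $0<d<n$.

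Introduce symbols $X_{m,a}$, of \emph{rank} $m\geq0$ and \emph{degree} $a\in\frac12\Z$, with
\[X_{m,a}X_{m',a'}=q^{m'a-ma'}X_{m+m',a+a'}.\]
For rational $\nu$ put
\[\FF_\nu=1+\sum_{a/m=\nu}F_{m,a}X_{m,a},\qquad \BB=1+\sum_{m\geq1}\sum_{a\in\Z}B_mX_{m,a},\]
where $a$ is an integer in both sums. Fix an irrational $\mu\in(0,1)$. Let $\BB_+$ and $\BB_-$ be the products of the $\FF_\nu$ with $\nu>\mu$ and with $\nu<\mu$, taken in decreasing order of $\nu$. Then (\ref{hn}) says that $\BB=\BB_+\BB_-$.

Each coefficient of $\BB_\pm$ is a finite sum, and in a given rank the orders of these coefficients at $q=0$ are bounded below. Hence $\BB_+L\BB_-$ converges $q$-adically for any finite sum $L$. Let $\beta_{m,a}$ be the coefficient of $X_{m,a}$ in $\BB_+$. Then
\begin{equation}\label{stab}
\beta_{m,a}=0\ \mbox{ for }a<m\mu,\qquad\beta_{m,a}\to B_m\ \mbox{ as }a\to\infty\quad(m\geq1).
\end{equation}
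Indeed the terms of (\ref{hn}) missing from $\beta_{m,a}$ have $d_k<n_k\mu$, so their exponents are at least $n_ka-md_k>n_k(a-m\mu)$.

Now let
\[K=X_{0,1/2}+X_{0,-1/2}.\]
Since $B_m$ does not depend on the degree, we have $K\BB=\BB K$.

\begin{lem}\label{strip}
The series $K_\mu=\BB_+^{-1}K\BB_+$ has the form
\[K_\mu=K+\sum_{j\geq1}Z_jX_{j,\lfloor j\mu\rfloor+1/2}.\]
Each $Z_j$ is regular, and $Z_1=\Delta_1$. If $\mu$ is slightly less than $d/n$ then $Z_n=[n]F_{n,d}$.
\end{lem}

\pf Put $K'=\BB_-K\BB_-^{-1}$. Both $K_\mu$ and $K'$ involve only degrees $a\in\frac12+\Z$. In $K_\mu$ we have $a\geq m\mu-\frac12$, and in $K'$ we have $a\leq m\mu+\frac12$. So the first assertion follows once we show that $K_\mu=K'$.

The two series agree in rank zero. Suppose that they agree in ranks below $m$, and let $L$ be their common part in those ranks, which is a finite sum. Modulo ranks above $m$,
\[K\BB=\BB_+L\BB_-+(K_\mu)_m,\qquad\BB K=\BB_+L\BB_-+(K')_m,\]
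where the subscript denotes the part of rank $m$. So they agree in rank $m$ too.

Next fix $p$ and work modulo ranks above $p$. Then $K_\mu$ changes only when $\mu$ crosses a rational $\nu$ of denominator at most $p$. As $\mu$ increases through $\nu$, it is replaced by $\FF_\nu K_\mu\FF_\nu^{-1}$.

If $\mu<1/p$, every nonconstant term of $\BB_+$ has degree at least one, and $\beta_{j,1}=F_{j,1}$. Hence $Z_j=[j]F_{j,1}$, which is regular by Lemma \ref{char}. The case $p=1$ gives $Z_1=\Delta_1$ for every $\mu$.

If $\mu$ is slightly less than $\nu$, the terms of $K_\mu$ on the line $a=m\nu-\frac12$ add up to $\FF_\nu^{-1}X_{0,-1/2}\FF_\nu$. For $\nu=d/n$ this gives $Z_n=[n]F_{n,d}$. For any $\nu$, the symbols in $\FF_\nu$ commute, and on writing $\log\FF_\nu=\sum\ell_mX_{m,m\nu}$ we find
\[X_{0,1/2}\,\FF_\nu^{-1}X_{0,-1/2}\FF_\nu=\exp\sum(1-q^m)\ell_mX_{m,m\nu}.\]
So if $K_\mu$ is regular just below $\nu$, then each $(1-q)\ell_m$ is regular. Every commutator of two symbols is divisible by $1-q$. Therefore conjugation by $\FF_\nu$, which is $\exp({\rm ad}\log\FF_\nu)$, preserves regularity. Induction over the finitely many $\nu$ completes the proof. \hfill$\Box$

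\medskip
From now on suppose that $-1$ is not an eigenvalue of $\sigma$, so that $\Delta_1\neq0$ at $q=1$. Put
\[\eta_j(q)=Z_j/\Delta_1^j,\qquad c_j=j-1-2\lfloor j\mu\rfloor.\]
Thus $\eta_1=1$ and $c_1=0$.

\begin{prop}\label{tile}
For every $p\geq1$,
\begin{equation}\label{tiling}
\prod_{l=1}^p\frac{\Delta_l}{\Delta_1}=\sum_{0=m_0<\cdots<m_k=p}\ \prod_{i=1}^kT(m_{i-1},m_i),
\end{equation}
where, with $j=m-m'$,
\[T(m',m)=\eta_j(q)\,q^{c_j(m+m'-p)/2}\prod_{m'<l<m}[l][p-l].\]
\end{prop}

\pf Write $k_j=\lfloor j\mu\rfloor$. The coefficient of $X_{m,a+1/2}$ in $K\BB_+=\BB_+K_\mu$ gives
\[[m](\beta_{m,a+1}-\beta_{m,a})=\sum_{j=1}^mZ_j\,q^{j(a-k_j)-(m-j)(k_j+1/2)}\beta_{m-j,a-k_j}.\]
For $m<p$ the series $\phi_m=\sum_a\beta_{m,a}q^{(p-m)a}$ converges, and $\phi_0=1$. Multiply the last equation by $q^{(p-m)(a+1/2)}$ and sum over $a$. For $0<m<p$ we get
\[[m][p-m]\phi_m=\sum_{j=1}^mZ_j\,q^{(k_j+1/2)(p-2m+j)}\phi_{m-j}.\]
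For $m=p$ the same holds with $[p]B_p$ on the left, since that side telescopes by (\ref{stab}). Eliminating the $\phi_m$ and writing $j_i=m_i-m_{i-1}$ gives
\[[p]B_p=\sum_{0=m_0<\cdots<m_k=p}\frac{\prod_iZ_{j_i}\,q^{(k_{j_i}+1/2)(p-m_i-m_{i-1})}}{\prod_{0<i<k}[m_i][p-m_i]}.\]
Since $\sum_ij_i(p-m_i-m_{i-1})=0$, we may replace $k_j+\frac12$ by $k_j+\frac12-\frac j2=-\frac12c_j$. Multiplying by $[p-1]!^2/\Delta_1^p$ now gives (\ref{tiling}). \hfill$\Box$

\section{The Total Cohomology}

The same $\eta_j$ occur in (\ref{tiling}) for every $p$. We can therefore learn about a fixed rank $n$ by letting $p$ tend to infinity while $q$ tends to one. Put
\[\nabla(t)=\prod_{s=1}^g(t+2+w_s+w_s^{-1}).\]
Take $\mu$ slightly less than $d/n$, so that $c_j=j+1-2\lceil jd/n\rceil$ for $j\leq n$. Write $\eta_j$ for $\eta_j(1)$. Let $\rho(y,\theta)$ be the power series in $y$ with constant term one defined by
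\begin{equation}\label{rho}
\sum_{j\geq1}\eta_j\,e^{c_j\theta}y^{j-1}\rho^{-j}=1.
\end{equation}

\begin{thm}\label{lim}
As formal power series in $u$,
\begin{equation}\label{int}
\int_{-u/2}^{u/2}\log\rho\big(2\cosh\tfrac u2-2\cosh\theta,\ \theta\big)\,d\theta=\int_0^u\log\frac{\nabla(4\sinh^2\frac v2)}{\nabla(0)}\,dv.
\end{equation}
The coefficients of $u^3,u^5,\ldots,u^{2n-1}$ determine $\eta_2,\ldots,\eta_n$ in turn, and
\begin{equation}\label{tr}
{\rm tr}\big(\sigma|H^*(M_g)\big)=\frac1n\nabla(0)^{n-1}\eta_n.
\end{equation}
\end{thm}

\pf Call an interval $(m',m)$ with integer ends and $m-m'\geq2$ a \emph{tile}, and call $m-m'-1$ its weight. Intervals of length one have $T=1$. So the right side $\Xi_p$ of (\ref{tiling}) is the sum, over all sets of disjoint tiles in $(0,p)$, of the product of their values $T$.

For the moment treat these values as independent variables. Then
\[\log\Xi_p=\sum_Sa_S\prod_{I\in S}T(I),\]
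where $S$ runs over the nonempty finite multisets of tiles in $(0,p)$. Set to zero the variables which do not occur in $S$. This shows that the rational number $a_S$ is independent of $p$ and invariant under translation. It also shows that $a_S=0$ when the union of the tiles is disconnected, since $\Xi_p$ then factorises. Up to translation there are only finitely many connected $S$ of each total weight.

Suppose first that $T(I)=T_j$ depends only on the length $j$ of $I$, and let
\[E(T_2,T_3,\ldots)=\sum_{S\ {\rm up\ to\ translation}}a_S\prod_{I\in S}T(I).\]
For large $p$ each connected $S$ has one more translate in $(0,p)$ than in $(0,p-1)$. So $\Xi_p/\Xi_{p-1}\to e^E$ coefficientwise. We also have $\Xi_p=\sum_jT_j\Xi_{p-j}$ with $T_1=1$, and hence $\sum_jT_je^{-jE}=1$. Comparing with (\ref{rho}) we see that
\begin{equation}\label{E}
E=\log\rho(y,\theta)\quad\mbox{when}\quad T_j=\eta_je^{c_j\theta}y^{j-1}.
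\end{equation}

Now return to the actual values, put $q=e^{-u/p}$, and expand in $u$. This is allowed because the $\eta_j(q)$ are regular. With $\theta_l=u(\frac12-\frac lp)$ we have
\[[l][p-l]=2\cosh\tfrac u2-2\cosh\theta_l,\qquad q^{(m+m'-p)/2}=e^{(\theta_m+\theta_{m'})/2}.\]
A tile of weight $k$ is thus $O(u^{2k})$, and only finitely many translation classes of $S$ contribute to each power of $u$.

Let $p\to\infty$. Each coefficient of $T(l,l+j)$ then differs by $O(1/p)$, uniformly in $l$, from that of
\[\eta_je^{c_j\theta_l}(2\cosh\tfrac u2-2\cosh\theta_l)^{j-1}.\]
So the sum over the translates of $S$, multiplied by $u/p$, is in each degree a Riemann sum up to an error $O(1/p)$. By (\ref{E}), $\frac up\log\Xi_p$ tends coefficientwise to the left side of (\ref{int}). On the other hand $\Delta_l=\nabla(4\sinh^2\frac v2)$ with $v=(l-\frac12)u/p$. So $\frac up\sum_l\log(\Delta_l/\Delta_1)$ tends to the right side, and (\ref{int}) follows.

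The coefficient of $u^{2j-1}$ on the left of (\ref{int}) is $\eta_j\int_{-1/2}^{1/2}(\frac14-t^2)^{j-1}dt$ plus a polynomial in $\eta_2,\ldots,\eta_{j-1}$. This proves the second assertion. Finally $\eta_n(q)=[n]\chi_{n,d}/([1]\Delta_1^{n-1})$ by Lemmas \ref{char} and \ref{strip}, which gives (\ref{tr}). \hfill$\Box$

\begin{cor}\label{closed}
Let $d\equiv\pm1$ mod $n$. For every $\sigma\in\Sp(2g)$,
\begin{equation}\label{sin}
{\rm tr}\big(\sigma|H^*(M_g)\big)=\frac1{n^2}\,[t^{n-1}]\prod_{j=1}^{n-1}\nabla\Big(4t\sin^2\frac{\pi j}n\Big).
\end{equation}
In particular (\ref{i2}) holds. Moreover
\begin{equation}\label{dimQ}
\dim Q_\kappa=\frac1{n^2}\,[t^{n-1}]\,\spc_\kappa(z_1,\ldots,z_{n-1}),\quad\mbox{where }z_j+z_j^{-1}=2+4t\sin^2\frac{\pi j}n.
\end{equation}
For $\kappa=(g,\ldots,g)$ this is the dimension of the ring of algebraic classes when $\Sigma$ is very general.
\end{cor}

\pf Dualising bundles reduces us to $d=1$, and by continuity we may assume that $\nabla(0)\neq0$. Now $c_j=j-1$ for $j\leq n$. So modulo $y^n$ the series $\rho$ depends only on $Y=e^\theta y$, say $\log\rho=\sum\rho_kY^k$.

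Put $\tau=e^\theta$ and $s=2\sinh\frac u2$. In the integrand of (\ref{int}),
\[Y=(e^{u/2}-\tau)(\tau-e^{-u/2}),\qquad\partial Y/\partial u=\tau s/2.\]
Since $Y$ vanishes at both ends of the range of integration, for $k\geq1$
\[\frac d{du}\int Y^k\,\frac{d\tau}\tau=\frac{ks}2\int Y^{k-1}d\tau=\frac{k\,(k-1)!^2}{2\,(2k-1)!}\,s^{2k}=\binom{2k}k^{-1}s^{2k}.\]
Write $\log(\nabla(t)/\nabla(0))=\sum\delta_kt^k$. Differentiating (\ref{int}) gives $\rho_k=\binom{2k}k\delta_k$ for $k<n$.

To the order needed, (\ref{rho}) says that $Y=\sum\eta_j\xi^j$ with $\xi=Y/\rho(Y)$. Lagrange inversion yields
\[\eta_n=\frac1n\,[Y^{n-1}]\,\rho(Y)^n=\frac1n\,[t^{n-1}]\exp\sum_{k=1}^{n-1}n\binom{2k}k\delta_kt^k.\]
Summing $(2-z-z^{-1})^k$ over the $n$th roots of unity $z$ shows that
\[\sum_{j=1}^{n-1}\Big(4\sin^2\frac{\pi j}n\Big)^k=n\binom{2k}k\qquad(1\leq k<n).\]
So the exponential agrees modulo $t^n$ with $\prod_j\big(\nabla(4t\sin^2\frac{\pi j}n)/\nabla(0)\big)$, and (\ref{sin}) follows from (\ref{tr}). Taking all $w_s=x$ gives (\ref{i2}). Expanding (\ref{sin}) by (\ref{cauchy}) gives (\ref{dimQ}). The last assertion follows from Corollary \ref{hodge} and \cite{BiN}. \hfill$\Box$

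\begin{cor}
Fix any coprime $n$ and $d$. As $g\to\infty$,
\[\dim H^*(M_g)=\frac{4^{g(n-1)}}{n\cdot n!}\Big(\frac{ng}2\Big)^{n-1}\big(1+O(1/g)\big).\]
\end{cor}

\pf Give $\eta_j$ weight $j-1$. The coefficient of $u^{2k+1}$ on the left of (\ref{int}) is a polynomial in the $\eta_j$ of weight at most $k$. Its part of weight $k$ comes from replacing $y$ by $\frac14u^2-\theta^2$ and $e^{c_j\theta}$ by one, so it is independent of $d$. When $\sigma=1$ the right side of (\ref{int}) is proportional to $g$. By induction, $\eta_j$ is then a polynomial in $g$ of degree at most $j-1$ whose coefficient of $g^{j-1}$ is independent of $d$. We may therefore use (\ref{sin}), with $\nabla(t)=(4+t)^g$ and $\sum_j4\sin^2(\pi j/n)=2n$. \hfill$\Box$

\section{Calculations}

(a) When $n=2$ the partition $\kappa$ is a single integer $k$, and (\ref{hilb}) gives
\[D_k(q)=\frac{\spc_k(q^{3/2})-\spc_k(q^{1/2})}{[1][2]}=\frac{[k][k+1][k+2]}{[1][2][3]}.\]
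Up to a shift this is the Hilbert series of $\CC[\alpha,\beta,\gamma]/I_k$ in \cite{KN}.

(b) When $n=3$, Proposition \ref{tile} with $p=3$ and $\mu<\frac13$ gives
\[[1][2]^2[3]\,\chi_{3,1}=\Delta_2\Delta_3-(q+2+q^{-1})\Delta_1\Delta_2+(q+1+q^{-1})\Delta_1^2,\]
in agreement with \cite{EK}. To evaluate (\ref{dimQ}), put $l=\kappa_1+2$ and $m=\kappa_2+1$, and substitute
\[\frac{z^l-z^{-l}}{z-z^{-1}}=\sum_{k\geq0}\binom{l+k}{2k+1}(z-2+z^{-1})^k\]
in Weyl's character formula. The result is
\[\dim Q_\kappa=\frac{lm(l^2-m^2)}{5040}\Big(3l^4+10l^2m^2+3m^4-49(l^2+m^2)+154\Big).\]
Taking $l=g+2$ and $m=g+1$ gives the dimension of the algebraic cohomology of ${\cal M}_\Lambda(3,1)$ for a very general curve. In genus two it is $23$.

(c) In genus two and degree one, (\ref{i2}) gives total Betti numbers $8$, $96$, $1408$ and $23296$ for $n=2,3,4,5$.

The hypothesis on $d$ in Corollary \ref{closed} cannot be dropped. Follow $Z_5$ across $\nu=\frac15,\frac14,\frac13$ as in the proof of Lemma \ref{strip}. This gives
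\[[5]F_{5,2}=[5]F_{5,1}+[2]F_{4,1}Z_1-[1]F_{3,1}Z_2,\qquad Z_2=[2]F_{2,1},\]
that is,
\[[5](\chi_{5,2}-\chi_{5,1})=[2]\Delta_1(\chi_{4,1}-\chi_{3,1}\chi_{2,1}).\]
So in genus two the total Betti number of ${\cal M}_\Lambda(5,2)$ is $27392$.

\end{document}
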